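\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Optimal approximation from random samples]
{Optimal approximation of mixed H\"older functions \\ from random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d \ge 2$, and suppose that a $(c,\alpha)$-mixed H\"older function $f$ on
$[0,1]^d$ is observed at $l$ independent uniform points. We show that with
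high probability a least squares fit $\tilde f$ satisfies
$$
\|f-\tilde f\|_{L^2} = \mathcal{O}\big(l^{-\alpha}\log^{(d-1)(\alpha+1/2)} l\big)
$$
if $\alpha<1$, that the error is $\mathcal{O}(l^{-1}\log^{d-1} l)$ if
$\alpha=1$, and that these rates are optimal. For every $\alpha$ we also find
the exact order of the error when one random sample must serve all $f$ at
once. The proof rests on a concentration inequality for Gram matrices that
removes the usual logarithmic oversampling. It also shows that independent
uniform points are optimal for $L^2$ recovery in the mixed Sobolev spaces
$H^s_{\rm mix}$, $s>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Fix $d\ge2$ and $0<\alpha\le1$. For $x,x'\in[0,1]^d$ and
$e\subset\{1,\ldots,d\}$, let $x^e$ be the point with coordinates $x'_\nu$ for
$\nu\in e$ and $x_\nu$ for $\nu\notin e$. We call $f:[0,1]^d\to\R$
$(c,\alpha)$-mixed H\"older, and write $f\in\Hol^\alpha(c)$, if
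\begin{equation}\label{holder}
\Big|\sum_{e'\subset e}(-1)^{|e'|}f(x^{e'})\Big|
\le c\prod_{\nu\in e}|x'_\nu-x_\nu|^\alpha
\end{equation}
for all $x,x'$ and all nonempty $e$. Smolyak \cite{Smolyak} showed how to
recover such a function with error $\mathcal{O}(n^{-\alpha}\log^{d-1}n)$ from a
special set of about $n\log^{d-1}n$ points. Marshall \cite{Marshall1} proved
that for $d=2$ about $n\log^2n$ uniformly random points give, with high
probability, an $L^2$ error $\mathcal{O}(n^{-\alpha}\log^{3/2}n)$. In terms of
the number $l$ of samples, this is
$$
\mathcal{O}\big(l^{-\alpha}\log^{2\alpha+3/2}l\big).
$$
He extended the method to all dimensions in \cite{Marshall2}.

Stronger bounds follow from the general theory of sampling recovery. For a
fixed function, the multilevel method of Krieg \cite{Krieg} attains the optimal
mean square error in mixed Sobolev spaces from uniform samples. For a whole
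class at once, Krieg and Ullrich \cite{KU1,KU2} showed that when the smoothness
exceeds $1/2$, least squares at independent points is optimal up to a factor
$\log l$ in the number of samples. This factor can be removed by passing to a
carefully selected subset of the points \cite{NSU,DKU}, or by an explicit
design \cite{KNU}. For small smoothness, Temlyakov and Ullrich \cite{TU} used
selected points to obtain, in the periodic case, the bounds
\begin{equation}\label{TUbound}
l^{-\alpha}\log^{d-1+\alpha}l \quad (\alpha<1/2),\qquad
l^{-1/2}\log^{d-1/2}l\,(\log\log l)^{3/2}\quad(\alpha=1/2).
\end{equation}
Whether independent uniform points really lose a logarithm under mixed
smoothness was asked by Krieg, Novak and Sonnleitner \cite{KNS} and again by
Novak \cite{Novak}. The loss is still present in the recent bounds of
\cite{Dung}; for isotropic smoothness the question is settled in \cite{KS}.

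\subsection{Main result}
Define the rates
$$
\rho(l):=\begin{cases}
l^{-\alpha}\log^{(d-1)(\alpha+1/2)}l, & \alpha<1,\\
l^{-1}\log^{d-1}l, & \alpha=1,
\end{cases}
$$
and
$$
\rho^*(l):=\begin{cases}
l^{-\alpha}\log^{d-1}l, & \alpha<1/2,\\
l^{-1/2}\log^{d-1}l\,\log\log l, & \alpha=1/2,\\
\rho(l), & \alpha>1/2.
\end{cases}
$$
The approximation $\tilde f$ below is an unweighted least squares fit by
piecewise multilinear functions. It is defined in \S\ref{complete}, and its
construction does not use $c$ or $\alpha$.

\begin{theorem}\label{thm1}
Let $X_1,\ldots,X_l$ be independent and uniform on $[0,1]^d$, and let
$\beta>0$. There are constants $C$ and $l_0$, depending only on $d,\alpha,\beta$,
such that the following hold for $l\ge l_0$.
\begin{enumerate}
\item[(a)] For each $f\in\Hol^\alpha(c)$, with probability at least
$1-l^{-\beta}$,
$$
\|f-\tilde f\|_{L^2}\le Cc\,\rho(l).
$$
\item[(b)] With probability at least $1-l^{-\beta}$,
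$$
\|f-\tilde f\|_{L^2}\le Cc\,\rho^*(l)\quad\text{for all } f\in\Hol^\alpha(c).
$$
\end{enumerate}
\end{theorem}

For $d=2$, part (a) says that $n\log n$ samples give the error
$\mathcal{O}(n^{-\alpha}\log^{1/2}n)$, and $\mathcal{O}(n^{-1})$ if $\alpha=1$.
In the mean square sense the rate in (a) is within reach of the method of
\cite{Krieg}; the new points are the failure probability and, above all,
part (b).

Both parts are sharp. By a \emph{method} we mean a choice of $l$ points,
deterministic or random but independent of $f$, followed by a measurable and
possibly randomized map from the points and the function values to $L^2$.

\begin{theorem}\label{thm2}
There is $c_*>0$, depending only on $d$ and $\alpha$, such that the following
hold for large $l$.
\begin{enumerate}
\item[(a)] For every method there is $f\in\Hol^\alpha(1)$ on which the $L^2$
error is at least $c_*\rho(l)$ with probability at least $1/2$.
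\item[(b)] If $\alpha\le1/2$, then any $l$ points are zeros of some
$f\in\Hol^\alpha(1)$ with $\|f\|_{L^2}\ge c_*l^{-\alpha}\log^{d-1}l$.
\item[(c)] If $\alpha=1/2$, then with probability $1-o(1)$ the random points
$X_1,\ldots,X_l$ are zeros of some $f\in\Hol^{\alpha}(1)$ with
$\|f\|_{L^2}\ge c_*\rho^*(l)$.
\end{enumerate}
\end{theorem}

In (b) and (c) the functions $f$ and $-f$ produce the same data, so every
reconstruction errs by at least $\|f\|_{L^2}$ on one of them. Thus $\rho$ and
$\rho^*$ are the exact orders for random samples for all $0<\alpha\le1$. When
$\alpha\ne1/2$, no choice of points improves on $\rho^*$. In particular,
Theorem \ref{thm1}(b) improves both bounds in \eqref{TUbound}, and gives the
sharp order in place of the first.

Let $H^s_{\rm mix}$ be the $d$-fold Hilbert tensor power of $H^s([0,1])$.

\begin{corollary}\label{cor1}
Let $s>1/2$, and let the fit use piecewise polynomials of order $\kappa>s$. For
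large $l$, with probability at least $1-l^{-\beta}$,
$$
\|f-\tilde f\|_{L^2}\le C\,l^{-s}\log^{(d-1)s}l\ \|f\|_{H^s_{\rm mix}}
\quad\text{for all } f\in H^s_{\rm mix},
$$
where $C$ depends only on $d,s,\kappa,\beta$.
\end{corollary}

This is the best order possible with any $l$ linear measurements, already for
periodic functions \cite[Chapter 4]{DTU}. So for $L^2$ approximation the
logarithmic loss asked about in \cite{KNS,Novak} does not occur.

The main tool is the following general inequality.

\begin{theorem}\label{thm3}
Let $(\Omega,\mu)$ be a probability space, let $K,L\ge1$, and suppose that
$\Psi:\Omega\to\R^D$ satisfies $\int\Psi\Psi^T d\mu=I$, $|\Psi|^2\le K$, and
\begin{equation}\label{bernstein}
\int\langle\Psi,v\rangle^{2h}d\mu\le h!\,L^{h-1}|v|^{2h}
\quad\text{for all } v\in\R^D,\ h=1,2,\ldots.
\end{equation}
If $X_1,\ldots,X_l$ are independent with law $\mu$ and $t\ge1$, then with
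probability at least $1-e^{-t}$,
$$
\Big\|\frac1l\sum_{i=1}^l\Psi(X_i)\Psi(X_i)^T-I\Big\|\le C\big(\sqrt\delta+\delta\big),
\qquad \delta:=\frac{K+L(t+\log K)}{l},
$$
where $C$ is an absolute constant.
\end{theorem}

Condition \eqref{bernstein} always holds with $L=K$, which gives back the sample
size $K\log K$ of Rudelson \cite{Rudelson}. In Theorem \ref{thm3} the logarithm
multiplies only $L$, and in our application $L$ is of order $K/\log K$. Bounds
of a similar shape are known for matrices with independent entries \cite{BvH}
and for sparse subspace embeddings \cite{Heidary}; see also \cite{Tikhomirov}.
The general bounds of \cite{BrvH} contain a term $K\log D/l$, which is too
large for our purpose.

\begin{remark}\label{rmk1}
A function with the same error bounds as $\tilde f$ in Theorem \ref{thm1} can be
computed in $\mathcal{O}(l\log^dl)$ operations and evaluated at a point in
$\mathcal{O}(\log^{d-1}l)$ operations.
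\end{remark}

\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p$ norm, $|\cdot|$ for the Euclidean norm, and
$\|\cdot\|$ for the operator norm of a matrix. For a multi-index
$j\in\mathbb{Z}_{\ge0}^d$, called a \emph{shape}, $|j|:=j_1+\cdots+j_d$. A dyadic
box of shape $j$ is a product of dyadic intervals of lengths $2^{-j_\nu}$; these
intervals are half-open, except that the last one contains $1$. Given the
sample, we put
$$
\|g\|_X^2:=\frac1l\sum_{i=1}^lg(X_i)^2.
$$
The constants $C$, and those implicit in $\lesssim$ and $\asymp$, may depend on
$d,\alpha,\beta,\kappa,s$ and on nothing else unless stated.

\subsection{Martingales and Poisson processes}
We use two known results. The first is from \cite[\S2]{Rio}.

\begin{lemma}[Rio]\label{rio}
If $p\ge2$ and $(Y_i)_{i\ge0}$ is a martingale in $L^p$, then
$$
\|Y_n\|_p^2\le\|Y_0\|_p^2+(p-1)\sum_{i=1}^n\|Y_i-Y_{i-1}\|_p^2.
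$$
\end{lemma}

A Poisson process $\eta$ of intensity $N\mu$ consists of a Poisson number, with
mean $N$, of independent points of law $\mu$. Its restrictions to disjoint sets
are independent. For the following formulas see \cite[Chapters 3 and 4]{LP}.

\begin{lemma}[Mecke, Campbell]\label{mecke}
Whenever the expectations converge absolutely,
$$
\E\sum_{y\in\eta}\Phi(\eta,y)=N\int\E\,\Phi(\eta+\delta_y,y)\,d\mu(y),
$$
where $\eta+\delta_y$ is $\eta$ with the point $y$ added. For bounded real $u$,
$$
\E\exp\Big(\mathrm{i}\sum_{y\in\eta}u(y)\Big)=\exp\Big(N\int(e^{\mathrm{i}u}-1)\,d\mu\Big).
$$
\end{lemma}

\subsection{Organization}
In \S\ref{embed} we define the approximation spaces, and in \S\ref{martingale}
we verify \eqref{bernstein} for them. In \S\ref{decay} we expand mixed H\"older
functions in these spaces. Theorem \ref{thm3} is proved in \S\ref{gram}, which
can be read on its own. We prove Theorem \ref{thm1} and Corollary \ref{cor1} in
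\S\ref{complete}, and Remark \ref{rmk1} in \S\ref{proofrmk}. The lower bounds are
proved in \S\ref{lower}, and \S\ref{discussion} lists what remains open.

\section{Proof of Theorem \ref{thm1}}

\subsection{Embedding points}\label{embed}
Fix an integer $\kappa\ge1$; for Theorem \ref{thm1} we take $\kappa=2$. Let $P_k$
be the orthogonal projection of $L^2([0,1])$ onto the functions that are
polynomials of degree less than $\kappa$ on each dyadic interval of length
$2^{-k}$. Put $Q_0:=P_0$ and $Q_k:=P_k-P_{k-1}$; these are the multiwavelet
projections of Alpert \cite{Alpert}. For a shape $j$, let
$Q_j:=Q_{j_1}\otimes\cdots\otimes Q_{j_d}$.

\begin{definition}
For $m\ge1$ let $V_m:=\bigoplus_{|j|\le m}\ran Q_j$. The embedding $\Psi_m(x)$
lists the values at $x$ of an orthonormal basis of $V_m$, and
$$
G_m:=\frac1l\sum_{i=1}^l\Psi_m(X_i)\Psi_m(X_i)^T.
$$
\end{definition}

A function $g\in\ran Q_j$ is a polynomial of bounded degree on each dyadic box
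of shape $j$, so $\|g\|_\infty^2\lesssim2^{|j|}\|g\|_2^2$. By the Cauchy--Schwarz
inequality, for any finite set $J$ of shapes,
\begin{equation}\label{sup}
\|g\|_\infty^2\lesssim\Big(\sum_{j\in J}2^{|j|}\Big)\|g\|_2^2
\quad\text{for}\quad g\in\bigoplus_{j\in J}\ran Q_j.
\end{equation}
In particular, $|\Psi_m(x)|^2\lesssim2^mm^{d-1}\asymp\dim V_m$ for all $x$.

\subsection{A martingale estimate}\label{martingale}
Marshall \cite{Marshall1} observed, for $d=2$ and $\kappa=1$, that elements of
$V_m$ are martingale sums in the binary digits of $x_1$, and used this to
compute second moments. For higher moments the same idea saves a factor $m$
over \eqref{sup}.

\begin{lemma}\label{lemmart}
The embedding $\Psi_m$ satisfies \eqref{bernstein} with $L\lesssim2^mm^{d-2}$.
\end{lemma}

\begin{proof}
Let $g\in V_m$ with $\|g\|_2=1$. Write $g=\sum_{k=0}^mg_k$, where $g_k$ is
obtained by applying $Q_k$ in the variable $x_1$. By \eqref{sup} with
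$J=\{j:j_1=k,\ |j|\le m\}$,
$$
\|g_k\|_\infty^2\le L_0\|g_k\|_2^2,\qquad L_0\asymp2^mm^{d-2}.
$$
Let $\mathcal E_i$ denote averaging in $x_1$ over dyadic intervals of length
$2^{-i}$, and put $\mathcal D_0:=\mathcal E_0$ and
$\mathcal D_i:=\mathcal E_i-\mathcal E_{i-1}$. We have $\mathcal D_ig_k=0$ for $i<k$.
Since $g_k$ is a polynomial in $x_1$ on dyadic intervals of length $2^{-k}$, we
have $|\mathcal D_ig_k|\lesssim2^{k-i}\mathcal E_k|g_k|$ for $i>k$. Hence
$\|\mathcal D_ig_k\|_p\lesssim2^{k-i}\|g_k\|_p$ for all $i\ge k$, uniformly in
$p\ge 2$. Lemma \ref{rio} for the martingale $(\mathcal E_ig)$, followed by Young's
convolution inequality, gives
$$
\|g\|_{2h}^2\le2h\sum_i\|\mathcal D_ig\|_{2h}^2\le Ch\sum_k\|g_k\|_{2h}^2
\le ChL_0^{(h-1)/h}\sum_k\|g_k\|_2^2=ChL_0^{(h-1)/h}.
$$
Thus $\|g\|_{2h}^{2h}\le h!\,(Ce)^hL_0^{h-1}$. For $h\ge2$ we have $h\le2(h-1)$, so
$L=(Ce)^2L_0$ suffices. The case $h=1$ is an identity.
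\end{proof}

\subsection{Expansion of mixed H\"older functions}\label{decay}

\begin{lemma}\label{lemdecay}
If $f\in\Hol^\alpha(1)$, then $\|Q_jf\|_\infty\lesssim2^{-\alpha|j|}$ for $j\ne0$.
If $0<s<\kappa$, then
$$
\sum_j4^{s|j|}\|Q_jf\|_2^2\lesssim\|f\|_{H^s_{\rm mix}}^2.
$$
\end{lemma}

\begin{proof}
The kernel $q_k$ of $Q_k$ satisfies $\int|q_k(u,v)|dv\lesssim1$. For $k\ge1$ it has
integral zero in $v$ and vanishes unless $|u-v|\le2^{1-k}$. Therefore, in
$$
Q_jf(x')=\int\prod_\nu q_{j_\nu}(x'_\nu,x_\nu)\,f(x)\,dx
$$
we may replace $f(x)$ by the alternating sum in \eqref{holder} with
$e=\{\nu:j_\nu\ge1\}$. This proves the first claim.

For the second, extend $g\in H^s([0,1])$ to $H^s(\R)$ and split it into
Littlewood--Paley pieces $g^{(i)}$, $i\ge0$. Taylor's theorem gives
$\|Q_kg^{(i)}\|_2\lesssim\min\{1,2^{\kappa(i-k)}\}\|g^{(i)}\|_{L^2(\R)}$. Since
$0<s<\kappa$, Young's inequality shows that $g\mapsto(2^{sk}Q_kg)_k$ is bounded
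from $H^s$ to $\ell^2(L^2)$. The $d$-fold tensor power of this map is then bounded
as well.
\end{proof}

If $f\in\Hol^\alpha(1)$, or if $f\in H^s_{\rm mix}$ with $1/2<s<\kappa$, then $f$ is
continuous, and $\sum_j\|Q_jf\|_\infty<\infty$ by Lemma \ref{lemdecay} and
\eqref{sup}. Since $P_k^{\otimes d}f\to f$ uniformly, $f=\sum_jQ_jf$ at every point.

\subsection{Random Gram matrices}\label{gram}
We first prove a moment bound for a Poisson number of samples. Integration by
parts is a classical source of recursions for trace moments. Here we apply it
to all the local moments $\langle W^p\Psi(x),\Psi(x)\rangle$ together, and we
measure them against a summable weight in $p$. The summability is what keeps
the moment order from multiplying $K$.

\begin{lemma}\label{lemmoment}
Let $\Psi$ be as in Theorem \ref{thm3}, let $\eta$ be a Poisson process of intensity
$l\mu$, and put $W:=l^{-1}\sum_{y\in\eta}\Psi(y)\Psi(y)^T-I$. If $r\ge2$ is a power
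of two and $\delta:=(K+rL)/l$, then
$$
\E\tr W^r\le K\big(405(\sqrt\delta+\delta)\big)^r.
$$
\end{lemma}

\begin{proof}
Integrals are taken with respect to $\mu$.

\emph{Step 1: local moments.} For integers $b\ge0$ put $w_b:=(b+1)^{-3/2}$ and
$$
H_b(x,y):=\langle W^b\Psi(x),\Psi(y)\rangle,\qquad
a_b(x):=K^{-1}\langle|W|^b\Psi(x),\Psi(x)\rangle.
$$
Then $H_b$ is symmetric, $|H_b(x,x)|\le Ka_b(x)$, and $a_0\le1$. For
$p\in\{2,4,8,\ldots,r\}$ define $\lambda_p\ge0$ by $a_p=w_p\lambda_p^p$, and let
$$
M_p:=\Big(\E\int\lambda_p^r\Big)^{1/r},\qquad M:=\max_pM_p<\infty.
$$
A \emph{monomial of degree $n$} is a product $\prod_p\lambda_p^{\theta_p}$ with
deterministic exponents $\theta_p\ge0$ that sum to $n$. By H\"older's inequality,
\begin{equation}\label{mono}
\E\int(\text{monomial of degree }n)\le M^n\qquad\text{for } 0\le n\le r.
\end{equation}
The sequence $a_b(x)$ is log-convex in $b$ by the spectral theorem. Interpolating
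between consecutive elements of $\{0,2,4,8,\ldots,r\}$ gives
\begin{equation}\label{interp}
a_b\le3w_b\cdot(\text{monomial of degree }b)\qquad\text{for } 0\le b\le r.
\end{equation}
Finally, $H_b(x,\cdot)=\langle W^b\Psi(x),\Psi(\cdot)\rangle$ and
$|W^b\Psi(x)|^2=Ka_{2b}(x)$. So H\"older's inequality and \eqref{bernstein} give
\begin{equation}\label{kernel}
\int\prod_{i=1}^{2h}|H_{b_i}(x,y)|\,d\mu(y)\le
h!\,L^{h-1}K^h\prod_{i=1}^{2h}a_{2b_i}(x)^{1/2}.
\end{equation}

\emph{Step 2: the weights.} For $1\le j\le p$ let $\mathcal B_j$ be the set of tuples
$\mathbf b=(b_0,\ldots,b_j)$ of nonnegative integers with sum $p-j$, and put
$$
\omega(\mathbf b):=\sqrt{w_{2b_0}w_{2b_j}}\ \prod_{i=1}^{j-1}w_{b_i}.
$$
Splitting according to which of $b,b'$ is larger, we find
$$
\sum_{b+b'=n}\sqrt{w_{2b}w_{2b'}}\le14(n+1)w_n,\qquad
\sum_{b+b'=n}w_bw_{b'}\le15w_n.
$$
Also $w_{p-j}\le(j+1)^{3/2}w_p\le3^jw_p$. Therefore
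\begin{equation}\label{weights}
\sum_{\mathbf b\in\mathcal B_j}\omega(\mathbf b)\le14p\cdot15^{j-1}w_{p-j}\le45^jp\,w_p.
\end{equation}

\emph{Step 3: integration by parts.} Choose $p$ with $M_p=M$, and let $q:=r/p$,
which is an integer. Then $F(W):=\int a_p^q$ is a homogeneous polynomial of degree
$r$ in $W$, and $\E F(W)=w_p^qM^r$. Let
$\varphi_y(t):=F(W+t\,\Psi(y)\Psi(y)^T/l)$. Euler's identity $rF(W)=F'(W)[W]$ and the
relation $I=\int\Psi\Psi^T$ give
$$
rF(W)=\sum_{y\in\eta}\varphi_y'(0)-l\int\varphi_y'(0)\,d\mu(y).
$$
Adding the point $y$ to $\eta$ changes $\varphi_y'(0)$ into $\varphi_y'(1)$. By Lemma
\ref{mecke},
\begin{equation}\label{ibp}
r\,w_p^qM^r=l\,\E\int\big(\varphi_y'(1)-\varphi_y'(0)\big)d\mu(y)
=l\sum_{k=2}^rk\,\E\int[t^k]\varphi_y\,d\mu(y),
\end{equation}
where $[t^k]$ denotes the coefficient of $t^k$. Expanding the $p$-th power of the
perturbed matrix, we get
$$
\varphi_y(t)=\int\Big(a_p(x)+\sum_{j=1}^pt^j\sum_{\mathbf b\in\mathcal B_j}
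T_{\mathbf b}(x,y)\Big)^qd\mu(x),
$$
where
$$
T_{\mathbf b}(x,y):=\frac{1}{Kl^j}H_{b_0}(x,y)H_{b_j}(x,y)\prod_{i=1}^{j-1}H_{b_i}(y,y).
$$

\emph{Step 4: one term of the expansion.} Let $1\le h\le q$, let
$\mathbf b^i\in\mathcal B_{j_i}$ for $i=1,\ldots,h$, and put $k:=j_1+\cdots+j_h$. We
claim that
\begin{multline}\label{term}
\E\int\Big|\int a_p(x)^{q-h}\prod_{i=1}^hT_{\mathbf b^i}(x,y)\,d\mu(x)\Big|\,d\mu(y)\\
\le3^kw_p^{q-h}\,h!\,L^{h-1}K^{k-h}l^{-k}M^{r-k}\prod_{i=1}^h\omega(\mathbf b^i).
\end{multline}

Suppose first that $p\le r/2$, and take absolute values inside. Besides the
constant $K^{-h}l^{-k}$, the integrand consists of $2h$ factors $|H_b(x,y)|$, of
$k-h$ factors $|H_b(y,y)|$, and of $a_p(x)^{q-h}=w_p^{q-h}\lambda_p(x)^{p(q-h)}$. By
\eqref{interp}, each $|H_b(y,y)|$ is at most $3Kw_b$ times a monomial of degree $b$
at $y$. We obtain a product of monomials at $x$ and at $y$, of total degree $n$,
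say. By the weighted arithmetic-geometric mean inequality, this product is at
most a convex combination, with deterministic coefficients, of the quantities
$\lambda_{p'}(z)^n$ with $p'\in\{2,4,\ldots,r\}$ and $z\in\{x,y\}$.

Each of these quantities depends on only one of the two variables. We integrate
the $2h$ remaining factors in the other variable by \eqref{kernel}, using the
symmetry of $H_b$. This produces $h!\,L^{h-1}K^h$ and $2h$ factors $a_{2b}(z)^{1/2}$.
As $2b\le r$, each of them is at most $\sqrt{3w_{2b}}$ times a monomial of degree $b$
at $z$. What is left is a single monomial at $z$, of degree
$$
p(q-h)+\sum_{i=1}^h(p-j_i)=r-k.
$$
Now \eqref{mono} gives \eqref{term}.

If $p=r$, then $q=h=1$, and we integrate in $x$ exactly:
$$
\int H_{b_0}(x,y)H_{b_k}(x,y)\,d\mu(x)=H_{b_0+b_k}(y,y).
$$
Since $w_{b+b'}\le\sqrt{w_{2b}w_{2b'}}$, the claim follows from \eqref{interp} and
\eqref{mono}.

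\emph{Step 5: summation.} There are $\binom qh$ ways to choose the $h$ factors, and at
most $\binom{k-1}{h-1}$ ways to choose $j_1,\ldots,j_h$ with sum $k$. Insert
\eqref{term} and \eqref{weights} into \eqref{ibp}, use $\binom qhh!\,p^h\le r^h$, and
divide by $rw_p^q$. The result is
$$
M^r\le\sum_{k=2}^rk\,135^kl^{1-k}M^{r-k}\sum_{h=1}^k\binom{k-1}{h-1}(rL)^{h-1}K^{k-h}
=\sum_{k=2}^rk\,135^k\delta^{k-1}M^{r-k}.
$$
If $M\ge405(\sqrt\delta+\delta)$, then
$\delta^{k-1}M^{-k}=(\delta/M^2)(\delta/M)^{k-2}\le405^{-k}$, and we would get
$1\le\sum_{k\ge2}k3^{-k}=5/12$. Hence $M<405(\sqrt\delta+\delta)$. Since
$\tr W^r=K\int a_r\le K\int\lambda_r^r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $r$ be the least power of two with $r\ge t+\log(2K)$, and let $\tau$ be
$405(\sqrt\delta+\delta)$ with $\delta$ as in Lemma \ref{lemmoment}. Realize $\eta$ as
the first $N$ terms of an infinite sample $X_1,X_2,\ldots$, where $N$ is an
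independent Poisson variable with mean $l$. Lemma \ref{lemmoment} with $\Psi\equiv1$
gives $\E(N/l-1)^r\le\tau^r$. Since $D=\int|\Psi|^2\le K$, the matrix
$$
W':=\frac1l\sum_{i=1}^N\big(\Psi(X_i)\Psi(X_i)^T-I\big)=W-(N/l-1)I
$$
satisfies $\E\tr(W')^r\le K(2\tau)^r$. The event $N\ge l$ has probability at least
$1/2$. On it, the conditional expectation of $W'$ given $N,X_1,\ldots,X_l$ is the
matrix $W''$ whose norm we want to bound. By Jensen's inequality,
$\E\tr(W'')^r\le2K(2\tau)^r$. Therefore
$\Prob(\|W''\|>2e\tau)\le2Ke^{-r}\le e^{-t}$.
\end{proof}

Combining Theorem \ref{thm3} with \eqref{sup} and Lemma \ref{lemmart} gives the
following.

\begin{corollary}\label{corsing}
Let $k,\gamma\ge1$ and $\delta_k:=2^kk^{d-1}/l$. With probability at least
$1-e^{-\gamma k}$,
$$
\|G_k-I\|\le C\big(\sqrt{\gamma\delta_k}+\gamma\delta_k\big),
$$
where $C$ depends only on $d$ and $\kappa$.
\end{corollary}

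\begin{remark}
Marshall \cite[\S4.2]{Marshall1} asked for high probability bounds on the singular
values of the $l\times(m+2)2^{m-1}$ matrix of his embedded sample points. His
embedding is $2^{-m/2}\Psi_m$ with $d=2$ and $\kappa=1$. By Corollary \ref{corsing},
for $0<\varepsilon<1$ all these singular values lie between
$(1\pm\varepsilon)\sqrt{l2^{-m}}$ with probability at least $1-e^{-m}$, as soon as
$l\ge C\varepsilon^{-2}m2^m$.
\end{remark}

\subsection{Proof of Theorem \ref{thm1}}\label{complete}
Let $A$ be a large constant depending on $d,\kappa,\beta$, and let $m$ be the largest
integer with $A2^mm^{d-1}\le l$, so that $2^mm^{d-1}\asymp l$. We define $\tilde f$ to
be a minimizer of $\|f-g\|_X$ over $g\in V_m$. The reduction of the error to the
sampled tail, treated level by level, follows Krieg and Ullrich \cite{KU1,KU2}.

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
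Apply Corollary \ref{corsing} with $\gamma=2\beta+2$ for every $k\ge m$. For large $l$
we have $l\le4^m$, so the total failure probability is at most $l^{-\beta}/2$. If $A$
is large enough, then outside this event
\begin{equation}\label{event}
\|G_m-I\|\le\tfrac12,\qquad
\|g\|_X\lesssim\sqrt{\delta_k}\,\|g\|_2\quad\text{for } g\in V_k,\ k>m.
\end{equation}
Assume \eqref{event}. Put $F_k:=\sum_{|j|=k}Q_jf$ and $R:=\sum_{k>m}F_k$. Since
$f-R\in V_m$, the difference $\tilde f-(f-R)$ is the least squares fit of $R$. Its
$\|\cdot\|_X$ norm is at most $\|R\|_X$, and so
\begin{equation}\label{split}
\|f-\tilde f\|_2\le\|R\|_2+\sqrt2\,\|R\|_X.
\end{equation}

If $\|f\|_{H^s_{\rm mix}}\le1$, then $\|F_k\|_2\lesssim2^{-sk}$ by Lemma \ref{lemdecay}.
Since $s>1/2$,
$$
\|f-\tilde f\|_2\lesssim\sum_{k>m}\sqrt{\delta_k}\,2^{-sk}\lesssim2^{-sm}
\asymp l^{-s}\log^{(d-1)s}l.
$$
This proves Corollary \ref{cor1}. It also proves Theorem \ref{thm1} for $\alpha=1$.
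Indeed, the weak mixed derivatives of $f\in\Hol^1(c)$ of order at most one in each
variable are bounded by $c$, so $\|f-f(0)\|_{H^1_{\rm mix}}\lesssim c$, and the fit
reproduces constants.

Now let $\alpha<1$ and, by scaling, $c=1$. Lemma \ref{lemdecay} and orthogonality give
$$
\|F_k\|_2\lesssim2^{-\alpha k}k^{(d-1)/2},\qquad
\|F_k\|_\infty\lesssim2^{-\alpha k}k^{d-1}.
$$
Hence $\|R\|_2\le C\rho(l)$ and $\|R\|_\infty\lesssim m^{(d-1)/2}\rho(l)$. For a fixed
$f$, Hoeffding's inequality shows that $\|R\|_X^2\le2C^2\rho(l)^2$ except with
probability $\exp(-l/(C'm^{2d-2}))\le l^{-\beta}/2$. With \eqref{split}, this
proves (a).

For (b), we use the better of \eqref{event} and $\|F_k\|_X\le\|F_k\|_\infty$ to get
$$
\|R\|_X\lesssim\sum_{k>m}2^{-\alpha k}k^{d-1}\min\big\{(2^k/l)^{1/2},1\big\}
\quad\text{for all } f\in\Hol^\alpha(1).
$$
If $\alpha>1/2$, the sum is of the order of its first term, which is $\rho(l)$. If
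$\alpha<1/2$, it is of the order of the term with $2^k\asymp l$, which is
$l^{-\alpha}\log^{d-1}l$. If $\alpha=1/2$, the $\mathcal{O}(\log\log l)$ terms with
$2^m<2^k\le l$ are each of order $l^{-1/2}\log^{d-1}l$, and the later terms decay
geometrically. In every case $\|R\|_X\lesssim\rho^*(l)$. Since
$\rho(l)\le\rho^*(l)$, part (b) follows from \eqref{split}.
\end{proof}

\subsection{Proof of Remark \ref{rmk1}}\label{proofrmk}
The space $V_m$ is the orthogonal sum of the ranges of
$Q_{j_1}\otimes\cdots\otimes Q_{j_{d-1}}\otimes P_{j_d}$ over $|j|=m$. Each range has an
orthonormal basis of which $\mathcal{O}(1)$ elements are nonzero at any point. In this
basis $\Psi_m(x)$ has $\mathcal{O}(m^{d-1})$ nonzero entries. Start from the
coefficient vector $v$ of the constant function $f(X_1)$, and iterate
$$
v\ \longmapsto\ v+\frac1l\sum_{i=1}^l\big(f(X_i)-\langle\Psi_m(X_i),v\rangle\big)\Psi_m(X_i).
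$$
The initial distance to $\tilde f$ is $\mathcal{O}(c)$, and by \eqref{event} each step
at least halves it. So $\lceil\log_2l\rceil$ steps suffice, and each costs
$\mathcal{O}(lm^{d-1})$ operations. \qed

\section{Proof of Theorem \ref{thm2}}\label{lower}

It suffices to construct functions in $\Hol^\alpha(C)$ and then rescale.

\subsection{Bump functions}
For a compactly supported Lipschitz function $\phi$ on $\R$, a shape $j$, and
$i\in\mathbb Z^d$, put $\phi_{j,i}(x):=\prod_\nu\phi(2^{j_\nu}x_\nu-i_\nu)$.

\begin{lemma}\label{bump}
If $\alpha<1$ and $|a_{j,i}|\le2^{-\alpha|j|}$, then every finite sum
$\sum a_{j,i}\phi_{j,i}$ lies in $\Hol^\alpha(C)$, where $C$ depends only on
$d,\alpha,\phi$.
\end{lemma}

\begin{proof}
The left side of \eqref{holder} is at most a constant times
$$
\sum_j2^{-\alpha|j|}\prod_{\nu\in e}\min\{1,2^{j_\nu}|x'_\nu-x_\nu|\}.
$$
This sum factors over the coordinates, and
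$\sum_{k\ge0}2^{-\alpha k}\min\{1,2^ku\}\lesssim u^\alpha$.
\end{proof}

Let $\psi$ be the continuous function that vanishes outside $[0,1]$ and interpolates
the values $0,1,-2,1,0$ linearly at the points $0,\frac14,\frac12,\frac34,1$. It is
orthogonal to linear functions. For an even integer $k$, consider the functions
$\psi_{j,i}$ with $|j|=k$, all $j_\nu$ even, and $0\le i_\nu<2^{j_\nu}$. They are
orthogonal, because in a coordinate where two shapes differ the coarser factor is
linear on the support of the finer one. For the same reason their derivatives
$\partial\psi_{j,i}$ are orthogonal, where $\partial:=\partial_1\cdots\partial_d$.

Normalize these functions in $L^2$, list them as $\psi_1,\ldots,\psi_D$, and let $E$ be
their span. Then
\begin{equation}\label{Eprops}
D\asymp2^kk^{d-1},\qquad\sum_{a=1}^D\psi_a(x)^2\lesssim D,\qquad
\|\partial u\|_2\lesssim2^k\|u\|_2\quad(u\in E).
\end{equation}
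We take the least even $k$ for which $D\ge Bl$, where $B\ge2$ is a constant chosen
below.

To prove (a), we construct a random $f$ on which every deterministic method has
error at least a constant times $\rho(l)$ with probability at least $1/2$. Conditioning on
the randomness of a general method and applying Fubini's theorem then gives (a).

\subsection{Proof of (a) when $\alpha<1$}
We use a standard volume argument, with $B=2$. Let $\sigma$ be uniform on $[-1,1]^D$
and put $f:=2^{-(\alpha+1/2)k}\sum_a\sigma_a\psi_a$. By Lemma \ref{bump},
$f\in\Hol^\alpha(C)$. The data depend only on the projection of $\sigma$ onto some
$l$-dimensional subspace. Projecting the output $\tilde f$ onto $E$ gives an estimate
$\hat\sigma$ with
$$
\|f-\tilde f\|_2\ge2^{-(\alpha+1/2)k}|\sigma-\hat\sigma|.
$$
A ball of radius $\sqrt D$ in any dimension has volume at most
$e^{\pi D}\int e^{-\pi|x|^2}dx=e^{\pi D}$. Integrating over the fibers of the
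projection, we see that for $\varepsilon<1$ the set of $\sigma\in[-1,1]^D$ with
$|\sigma-\hat\sigma|\le\varepsilon\sqrt D$ has volume at most
$e^{2\pi D}\varepsilon^{D-l}$. For $\varepsilon=e^{-4\pi}$ this is at most $1$. So with
probability at least $1-2^{-D}$ the error is at least
$\varepsilon2^{-(\alpha+1/2)k}\sqrt D\asymp\rho(l)$. \qed

\subsection{Proof of (a) when $\alpha=1$}
Lemma \ref{bump} is not available here. We replace a Gaussian field by a bounded
function of it, and hide the difference in a second, smaller field. That field is
treated in the same way, and so on.

By \eqref{Eprops} there is $c_0>0$, depending only on $d$, such that the kernel
$\Gamma_0(x,y):=c_0D^{-1}\sum_a\psi_a(x)\psi_a(y)$ satisfies $|\Gamma_0|\le1$. Let
$\Gamma:=\sum_{n\ge1}n^{-2}\Gamma_0^n$. Powers of kernels are pointwise, and $\preceq$
is the positive semidefinite order. Since
$\sum_{0<i<n}i^{-2}(n-i)^{-2}\le14n^{-2}$, the Schur product theorem gives
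$\Gamma^2\preceq14\,\Gamma$, and hence $\Gamma^n\preceq14^{n-1}\Gamma$.

Let $Z_0,Z_1,\ldots$ be independent, jointly measurable, centered Gaussian fields with
covariance $\Gamma$. Fix a small $\varepsilon\in(0,1)$, put $A_t:=(t+1)/\varepsilon$,
and define
$$
\tilde Z_t(x):=A_t\,e^{\Gamma(x,x)/(2A_t^2)}\sin\big(Z_t(x)/A_t\big).
$$
Then $|\tilde Z_t|\le eA_t$. A direct Gaussian computation shows that the centered
field $\tilde Z_t-Z_t$ has covariance
\begin{equation}\label{sinh}
A_t^2\sinh(\Gamma/A_t^2)-\Gamma\preceq CA_t^{-4}\,\Gamma.
\end{equation}
Put
$$
g:=\tilde Z_0+\varepsilon\sum_{t\ge1}2^{-t}\tilde Z_t,\qquad f(x):=\int_{[0,x]}g.
$$
Then $\|g\|_\infty\le C/\varepsilon$, so $f\in\Hol^1(C/\varepsilon)$. Moreover,
$\E\|g-Z_0\|_2^2\lesssim\varepsilon^2$.

The data are $\Lambda g$ for a linear map $\Lambda$ into $\R^l$. By \eqref{sinh}, all
the vectors $\Lambda Z_t$ and $\Lambda\tilde Z_t$ lie almost surely in the range of the
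covariance matrix of $\Lambda Z_0$. After a linear change of coordinates on this range,
we may assume that the $\Lambda Z_t$ are standard Gaussian vectors of dimension at most
$l$. Put $u_0:=2\varepsilon^{-1}\Lambda\tilde Z_0$ and
$u_t:=2\Lambda(\tilde Z_t-Z_t)$ for $t\ge1$. Then
$$
\Lambda g=\varepsilon\sum_{t\ge1}2^{-t}U_t,\qquad U_t:=\Lambda Z_t+u_{t-1}.
$$
Given $Z_0,\ldots,Z_{t-1}$, the vector $U_t$ is Gaussian with mean $u_{t-1}$ and identity
covariance. Let $\Prob$ be the law of $(Z_0,U_1,U_2,\ldots)$. Let $\mathbb Q$ be the law
under which $Z_0$ has the same distribution and the $U_t$ are standard Gaussian,
independent of each other and of $Z_0$. The chain rule and convexity of relative
entropy, together with \eqref{sinh}, give
$$
\mathrm{KL}(\Prob\,\|\,\mathbb Q)\le\frac12\sum_{t\ge0}\E|u_t|^2\le C\varepsilon^{-2}l.
$$

Given the output $\tilde f$, define $\hat g\in E$ by
$\langle\hat g,u\rangle=(-1)^d\langle\tilde f,\partial u\rangle$ for $u\in E$. Let $\Pi$ be
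the orthogonal projection onto $E$. Integration by parts and \eqref{Eprops} show that
$$
\|\Pi g-\hat g\|_2\lesssim2^k\|f-\tilde f\|_2.
$$
The covariance of $\Pi Z_0$ is at least $c_0D^{-1}$ times the identity on $E$, and under
$\mathbb Q$ the estimate $\hat g$ is independent of $Z_0$. Bounding the Gaussian density
by its maximum, we find $c_1>0$, depending only on $c_0$, such that the event
$S:=\{\|\Pi Z_0-\hat g\|_2\le2c_1\}$ has $\mathbb Q(S)\le e^{-D}$. Fano's inequality gives
$$
\Prob(S)\le\frac{\mathrm{KL}(\Prob\,\|\,\mathbb Q)+\log2}{\log(1/\mathbb Q(S))}
\le\frac{C\varepsilon^{-2}l+\log2}{D}.
$$
First choose $\varepsilon$ so that $\|g-Z_0\|_2\le c_1$ with probability at least $3/4$.
Then choose $B$ so that $\Prob(S)\le1/4$. With probability at least $1/2$ we have
$\|\Pi g-\hat g\|_2\ge c_1$, and then $\|f-\tilde f\|_2\gtrsim2^{-k}\asymp\rho(l)$. \qed

\subsection{Proof of (b)}
This is the argument of Bakhvalov \cite{Bakhvalov}. Let
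$\tau(u):=\max\{0,\min\{u,1-u\}\}$ and choose $k$ with $2l\le2^k<4l$. For each shape with
$|j|=k$, at least half of the dyadic boxes contain no sample point. Let $f$ be
$2^{-\alpha k}$ times the sum of the functions $\tau_{j,i}$ over all these empty boxes.
Then $f$ vanishes at the sample points, $f\in\Hol^\alpha(C)$ by Lemma \ref{bump}, and
$\|f\|_2\ge\int f\gtrsim2^{-\alpha k}k^{d-1}$. \qed

\subsection{Proof of (c)}
The idea is to cancel a coarse function at the sample points by using about
$\log\log l$ finer levels, each of which contributes the same amount.

Choose $n$ so that $N:=2^n$ lies in $[2l,4l)$. With probability $1-o(1)$ the sample is
contained in a suitably coupled Poisson process $\eta$ of intensity $N$ on the cube, and
$\eta$ has at most $2N$ points. We take $n$ large and put
$$
T:=\lfloor\tfrac13\log_2n\rfloor,\qquad\lambda:=2^{-n/2}n^{d-1},\qquad
\vartheta:=\exp(-n^{1/7}).
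$$
It suffices to find a function in $\Hol^{1/2}(C)$ that vanishes on $\eta$ and has $L^2$
norm at least a constant times $T\lambda$.

Let $\phi(u):=\cos(\pi u/2)$ on $[-1,1]$ and $\phi:=0$ elsewhere. Let $\mathcal R_k$ be
the set of indices $R=(j,i)$ with $|j|=k$ and $0\le i_\nu\le2^{j_\nu}$. We also write $R$
for the subset of the cube where $\phi_R\ne0$; its volume is at most $2^{d-k}$. A point
lies in at most $2^d$ such sets of each shape, and
$$
\sum_{R\in\mathcal R_k}\phi_R^2=s_k:=\binom{k+d-1}{d-1}\quad\text{on }[0,1]^d.
$$

\emph{Step 1: a concentration bound.} Fix a point $x$ and $k\in[n-T,n]$. For each
$R\in\mathcal R_k$ containing $x$, let $Y_R$ be a function of $\eta\cap R$ with
$|Y_R|\lesssim1$. We claim that
\begin{equation}\label{conc}
\Prob\Big(\Big|s_k^{-1}\sum_{R\ni x}(Y_R-\E Y_R)\Big|>n^{-1/3}\Big)\le\vartheta.
\end{equation}
Let $\Delta:=\lceil n^{1/6}\rceil$. If the shapes of $R$ and $R'$ satisfy
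$|j_1-j_1'|\ge\Delta$, then $R\cap R'$ has volume at most $2^{d-k-\Delta}$. The union of
these intersections, over $R,R'\ni x$, therefore contains a point of $\eta$ with
probability $\mathcal{O}(n^{2d}2^{T-\Delta})=o(\vartheta)$. Delete the points of $\eta$ in
this union; this changes each $\E Y_R$ by $o(\vartheta)$.

Now group the terms according to $j_1$. Each group is bounded by $Cn^{d-2}$, and the
groups whose values of $j_1$ lie in one residue class modulo $\Delta$ are independent. By
Hoeffding's inequality, the sum over one class deviates from its mean by more than
$s_kn^{-1/3}/(2\Delta)$ with probability at most $2\exp(-n^{1/6}/C)$. A union bound over
the $\Delta$ classes proves \eqref{conc}.

\emph{Step 2: functions that are small at most points of $\eta$.} Let
$k_0:=n-\lceil2d\log_2n\rceil$, and consider the functions
$u(x)=\sum_{0\le i<2^{k_0}}\pm\tau(2^{k_0}x_1-i)$, with $\tau$ as in the proof of (b). By the
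Gilbert--Varshamov bound, there is a family $\mathcal U$ of at least $\exp(2^{k_0}/8)$ of
them with pairwise $L^2$ distances $\gtrsim1$. Since $T\lambda\le2^{-k_0/2}$, each
$T\lambda u$ belongs to $\Hol^{1/2}(C)$.

Fix $u\in\mathcal U$. For $1\le t\le T$ and $R\in\mathcal R_{n-t}$ put
$$
S_R:=2^{-t/2}\sum_{z\in\eta}u(z)\phi_R(z),\qquad
v_R:=\operatorname{Im}\frac{e^{\mathrm{i}S_R}}{\E e^{\mathrm{i}S_R}}.
$$
By Lemma \ref{mecke}, $|\E e^{\mathrm{i}S_R}|\ge\exp(-2^{d-1})$. So $|v_R|\lesssim1$ and
$\E v_R=0$. If a fixed point $x$ is added to $\eta$, with the denominator unchanged, then
the mean of $v_R$ becomes $\sin(2^{-t/2}u(x)\phi_R(x))$. Define
$$
g_u:=\sum_{t=1}^T\frac{2^{t/2}}{s_{n-t}}\sum_{R\in\mathcal R_{n-t}}v_R\phi_R,
\qquad f_u:=\lambda(Tu-g_u).
$$
By Lemma \ref{bump}, $f_u\in\Hol^{1/2}(C)$. Also $\|g_u\|_\infty\lesssim n^{1/6}$. By
\eqref{conc}, $g_u(x)$ is within $\mathcal{O}(n^{-1/6})$ of its mean except with
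probability $T\vartheta$, whether or not $x$ is added to $\eta$. Without the added point
the mean is zero, so $\E\|g_u\|_2^2\le1$. With the added point the mean is
$$
\sum_{t=1}^T\big(u(x)+\mathcal{O}(2^{-t})\big)=Tu(x)+\mathcal{O}(1).
$$

For $x\in\eta$, let $h_x:=s_n^{-1}\sum\phi_R^2$, where the sum is over the
$R\in\mathcal R_n$ with $R\cap\eta=\{x\}$. Then $h_x$ vanishes at the other points of $\eta$,
and $\sum_xh_x\le1$. When a fixed $x$ is added to $\eta$, the mean of $h_x(x)$ is at least
$e^{-2^d}$, and \eqref{conc} applies to it.

Call $x\in\eta$ \emph{bad} for $u$ if $|f_u(x)|>C\lambda$ or $h_x(x)<e^{-2^d}/2$. For $C$
large, the estimates above and Lemma \ref{mecke} show that the expected number of bad
points is at most $(T+1)\vartheta N$. Call $u$ \emph{good} if it has at most
$b:=\lceil\sqrt\vartheta N\rceil$ bad points and $\|g_u\|_2\le\sqrt T$. By Markov's
inequality each $u$ is good with probability $1-o(1)$, uniformly in $u$. So with
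probability $1-o(1)$ at least half of $\mathcal U$ is good. Fix such an $\eta$ with at most
$2N$ points.

\emph{Step 3: exact vanishing.} Let $\mathcal K$ be the set of functions in $\Hol^{1/2}(C)$
that are bounded by $n\lambda$. It is convex and symmetric, and it contains every $f_u$. A
good $u$ has one of at most $(2N+1)^b$ possible sets $\mathcal S$ of bad points. For each
$\mathcal S$, the restriction $\mathcal K|_{\mathcal S}$ is a bounded symmetric convex set of
dimension at most $b$. By comparing volumes, it is covered by $(3n)^b$ translates of
$n^{-1}\mathcal K|_{\mathcal S}$.

Since $b\log\big(3n(2N+1)\big)=o(2^{k_0})$, the pigeonhole principle gives distinct good
$u,u'$ with the same bad set $\mathcal S$, and a function $h\in2n^{-1}\mathcal K$, such that
$$
f:=f_u-f_{u'}-h
$$
vanishes on $\mathcal S$. At the other points of $\eta$ we have $|f|\lesssim\lambda$. Hence
$$
f^*:=f-\sum_{x\in\eta\setminus\mathcal S}\frac{f(x)}{h_x(x)}\,h_x
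$$
vanishes on all of $\eta$. The subtracted sum is bounded by $C\lambda$, and the coefficient
of each $\phi_R^2$ in it is $\mathcal{O}(2^{-n/2})$. So $f^*\in\Hol^{1/2}(C')$ by Lemma
\ref{bump}. Finally,
$$
\|f^*\|_2\ge\lambda\big(T\|u-u'\|_2-2\sqrt T-C\big)\gtrsim T\lambda\asymp\rho^*(l).
$$
This completes the proof of Theorem \ref{thm2}. \qed

\section{Discussion}\label{discussion}

The assumption $d\ge2$ enters through Lemma \ref{lemmart}. When $d=1$ and
$l\asymp\dim V_m$, some dyadic intervals of length $2^{-m}$ contain no sample point, and
$G_m$ is singular. When $d\ge2$, a dyadic box of volume $2^{-m}$ contains about $m^{d-1}$
points, which is enough to absorb the logarithm in Theorem \ref{thm3}.

Theorems \ref{thm1} and \ref{thm2} settle the order of the $L^2$ error for uniformly random
samples. One question about other point sets remains open. For $\alpha=1/2$, the best
error over the whole class attainable with $l$ freely chosen points lies between constant
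multiples of $l^{-1/2}\log^{d-1}l$ and $l^{-1/2}\log^{d-1}l\,\log\log l$. We have shown that
random points give the larger order, but we do not know whether special points can do
better.

It would also be interesting to know whether the same fit is optimal in $L^q$ for $q>2$.
This would require a substitute for Corollary \ref{corsing} outside Hilbert space; see
\cite{Dung} for results with logarithmic oversampling.

\end{document}
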